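\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{Def*}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Range}{Range}

\begin{document}

\title{Stationary Measures of Permutation Processes\\ on Arbitrary Countable Sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liggett and Spitzer found all stationary measures of the symmetric exclusion process on an arbitrary countable set. We solve the same problem for Kovchegov's permutation processes, with no symmetry and no translation invariance. If each permutation moves at most $r$ sites, the dual walkers split into molecules of size at most $r$, and the extremal stationary measures are exactly those that fill the molecules independently. If the sizes are unbounded but the rates satisfy a local nondegeneracy condition, the extremal measures have a paintbox representation. When both hypotheses hold, the Liggett--Spitzer classification holds verbatim. Examples show that it can fail under either one alone.
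\end{abstract}

\section{Introduction.}

In the symmetric exclusion process on a countably infinite set $S$, the contents of two sites are exchanged at a rate depending on the pair. Following a suggestion of Liggett, Kovchegov \cite{K} replaced these transpositions by general permutations. Let $\Sigma$ be a set of permutations $\sigma$ of $S$, each with finite $\Range(\sigma)=\{x:\sigma x\neq x\}$ and a rate $q(\sigma)>0$. The \emph{permutation process} on $\{0,1\}^S$ has generator
$$\Omega f(\eta)=\sum_{\sigma\in\Sigma}q(\sigma)\,[f(\eta\circ\sigma^{-1})-f(\eta)].$$
As in \cite{K}, we always assume that $\Sigma$ generates a transitive group (irreducibility), and that
$$M_{PL}:=\sup_x\sum_{\sigma:\,x\in\Range(\sigma)}q(\sigma)<\infty .$$
We write $S_t$ for the semigroup, $\I$ for the set of stationary measures, $\I_e$ for its extreme points, and $\nu_\alpha$ for the product measure with densities $\alpha(x)$.

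The basic problem is to find $\I_e$. For transpositions it was solved in \cite{L73,L74,Sp}; see also \cite[Chapter VIII]{L85}.

\begin{thm*}[Liggett, Spitzer]
For the symmetric exclusion process, $\I_e$ consists of the measures $\mu_\alpha=\lim_{t\to\infty}\nu_\alpha S_t$, where $\alpha:S\to[0,1]$ is harmonic for the one-particle chain.
\end{thm*}

For general permutations, \cite{K} introduces two conditions.
\begin{itemize}
\item[(I)] $r:=\sup_{\sigma\in\Sigma}|\Range(\sigma)|<\infty$.
\item[(II)] Together with any $\sigma$, the set $\Sigma$ contains all permutations with the same range, and their rates agree up to a fixed factor $M_{II}$.
\end{itemize}

\begin{thm*}[Kovchegov]
Let the rates be shift invariant on $S=\mathbb{Z}^d$ and satisfy both (I) and (II). Then the extreme points of the set of shift invariant stationary measures are the $\nu_\rho$, $0\le\rho\le1$. If also $q(\sigma)=q(\sigma^{-1})$ for all $\sigma$, then $\I_e=\{\nu_\rho:0\le\rho\le 1\}$.
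\end{thm*}

We determine $\I_e$ on \textbf{every} countable set, without symmetry or shift invariance, under \textbf{either one} of (I) and (II). The two answers are different, and each contains measures that have no counterpart for transpositions. They are Theorem \ref{molecules} and Theorem \ref{clans}. Theorem \ref{classical} draws three consequences.
\begin{itemize}
\item Under (I) and (II) together, the Liggett--Spitzer classification holds on every countable set.
\item For rates invariant under a transitive group, (II) alone is enough. So is (I) alone, unless the permutations preserve a partition into finite blocks.
\item Under either condition, if two particles have no nonconstant bounded harmonic function, then all stationary measures are exchangeable.
\end{itemize}
We have no classification when both conditions are dropped. The last example of the paper shows that the third consequence then fails.

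The classical proofs compare exclusion with independent particles through an inequality for positive definite functions. In \cite{K} this inequality is extended to three-cycles, and longer permutations are treated using the structure of $\mathbb{Z}^d$. The negative dependence that holds for transpositions \cite{L85,BBL} is false in general: applying $(12)(34)$ to the word $1010$ with probability $\frac12$ correlates the first and third letters positively. We replace it by a law of large numbers that is uniform in time and in the rates (Theorem \ref{lln}), proved with truncated conditional entropies. The sunflower lemma \cite{ER} then shows that correlations of all orders are sparse.

On finite hypergraphs, Connor and Pymar \cite{CP} bound mixing times of such processes in terms of two particles. Liouville properties for $n$-element sets are studied for group actions in \cite{J}. Our reduction to two particles under (I) resembles the Jordan--Wielandt theorem, by which a primitive group containing a nontrivial finitary permutation of an infinite set is highly transitive.

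\subsection{The dual flow.}

Give each $\sigma\in\Sigma$ a Poisson clock of rate $q(\sigma)$, and start a walker at every site. When the clock of $\sigma$ rings, the walker at $y$ jumps to $\sigma^{-1}y$, for all $y$. Let $X_tx$ be the position at time $t$ of the walker started at $x$. Each $X_t$ is injective. For $\x\in S^m$, the tuple $X_t\x$ is a Markov chain with jump rates at most $mM_{PL}$. We denote its kernel by $p_t(\x,\y)$, and the word \emph{harmonic} always refers to these chains.

Put $\eta_\x=\prod_i\eta(x_i)$, and likewise $\eta_B$ for a finite set $B$. Since $\Omega\eta_\x=\sum_\sigma q(\sigma)(\eta_{\sigma^{-1}\x}-\eta_\x)$, we have the duality
$$S_t\eta_\x=\sum_\y p_t(\x,\y)\,\eta_\y ,$$
which requires no symmetry. Equivalently, $\delta_\eta S_t$ is the law of $\eta\circ X_t$. Hence $\mu\in\I$ if and only if $\hat\mu(\x):=\mu(\eta_\x)$ is harmonic on every $S^m$. The following facts are standard.

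\begin{lem}\label{basic}
(a) For fixed $m$ and $s$, $\sup_\x\|p_{t+s}(\x,\cdot)-p_t(\x,\cdot)\|_1\to0$ as $t\to\infty$. In particular, for any initial law $\lambda$, all limit points of $\lambda S_t$ are stationary.

(b) The kernel $p_t(x,y)$ is doubly stochastic, and $\sup_yp_t(x,y)\to0$ for each $x$.

(c) A measure $\mu\in\I$ is extremal if and only if $\Var_\mu(S_t\eta_\x)\to0$ for all $\x$. In that case $\mu=\lim_n\delta_\eta S_{t_n}$ for some $\eta$ and some $t_n\to\infty$.
\end{lem}

\begin{proof}
Write $p_t=\E\,Q^{N_t}$, where $N$ is a Poisson process of rate $mM_{PL}$. The kernel $Q$ is doubly stochastic, because the total rates into and out of each tuple are equal. The total variation distances from the law of $N_t$ to those of $N_{t+s}$ and $N_t+1$ tend to zero. This gives (a), and also $\|(I-Q)p_t\|\to0$ as operators on $\ell^2$.

For $m=1$, the maximum principle and irreducibility show that $Q$ fixes no nonzero vector of $\ell^2$. So the row vectors $z(I-Q)$ are dense, and $\|zp_t\|_2\to0$ for all $z\in\ell^2$. This gives (b).

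If $\mu$ is extremal, the stationary process is ergodic \cite[Theorem B52]{L99}. Thus $f_T=\frac1T\int_0^TS_s\eta_\x\,ds$ tends to $\hat\mu(\x)$ in $L^2(\mu)$. By (a), $\|S_t\eta_\x-S_tf_T\|_\infty\to0$ for fixed $T$, so $S_t\eta_\x\to\hat\mu(\x)$ in $L^2(\mu)$. An almost surely convergent subsequence supplies $\eta$ and $t_n$. Conversely, suppose this convergence holds, and let $\mu'\in\I$ satisfy $\mu'\le C\mu$. Then $\mu'(\eta_\x)=\mu'(S_t\eta_\x)\to\hat\mu(\x)$, so $\mu'=\mu$.
\end{proof}

By (b) and injectivity, each $X_t$ is almost surely a bijection.

\subsection{Limit measures.}

Call a bounded family $V(\x)$, $\x\in S^m$, of functions of the clocks \emph{equivariant} if $V(\x)=V^{(t)}(X_t\x)$ a.s. for every $t$. Here $V^{(t)}$ is the same function computed from the clocks after time $t$. Then $h=\E V$ is harmonic, and $h(X_t\x)$ is the conditional mean of $V(\x)$ given the clocks up to time $t$. Therefore
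\begin{equation}\label{levy}
V(\x)=\lim_{t\to\infty}h(X_t\x)\quad\text{a.s.}
\end{equation}
Conversely, (\ref{levy}) turns any bounded harmonic $h$ into an equivariant family. A bounded martingale has finite quadratic variation, so
\begin{equation}\label{energy}
\int_0^\infty\Gamma h(X_t\x)\,dt<\infty\ \text{ a.s.},\qquad
\Gamma h(\y):=\sum_\sigma q(\sigma)\big(h(\sigma^{-1}\y)-h(\y)\big)^2 .
\end{equation}
A random partition of $S$ is called equivariant if the indicator that $x$ and $y$ share a class is equivariant. A random probability measure $\Theta$ on $\{0,1\}^S$ is called equivariant if its moments $\Theta(\eta_\x)$ are.

For $\mu\in\I$, the image of $\mu$ under $\eta\mapsto\eta\circ X_t$ converges a.s. to the random measure $\Theta^\mu$ with
$$\Theta^\mu(\eta_\x)=\lim_{t\to\infty}\hat\mu(X_t\x).$$
This is Furstenberg's \emph{limit measure} \cite{F}. By (\ref{levy}), the map $\mu\mapsto\Theta^\mu$ is a bijection from $\I$ onto the equivariant random measures, with inverse $\Theta\mapsto\E\Theta$.

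For instance, let $\alpha:S\to[0,1]$ be harmonic. The product measure with densities $\lim_t\alpha(X_tx)$ is equivariant, and its mean is $\mu_\alpha=\lim_t\nu_\alpha S_t$. We call the process \emph{classical} if $\I_e$ is exactly the set of these $\mu_\alpha$.

\section{Permutations of bounded range.}

In this section we assume (I) and nothing else.

\begin{Def*}
Let $E\subset S^2$ be a reflexive, symmetric relation of bounded degree. Let $A_E(x,y)$ be the event that $(X_tx,X_ty)\in E$ for all large $t$. Let $\{x\approx y\}$ be the essential union of these events over all such $E$. The classes of $\approx$ are called \textbf{molecules}.
\end{Def*}

Relations of this kind are closed under finite unions and under $E\mapsto E\circ E$. So all the essential unions are attained along a single sequence $E_j$ with $E_j\circ E_j\subset E_{j+1}$. It follows that $\approx$ is an equivalence relation and that the molecules form an equivariant partition.

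\begin{thm}\label{molecules}
Assume (I).

(a) Almost surely, every molecule has at most $r$ sites.

(b) A stationary measure $\mu$ is extremal if and only if, almost surely, the restrictions of $\eta$ to the different molecules are independent under $\Theta^\mu$.

(c) For every configuration $\eta$, all limit points of $\delta_\eta S_t$ belong to $\I_e$.

(d) Let $k\le r$ be an almost sure bound on the size of molecules, and let $\mu\in\I_e$. Then $\lambda S_t\to\mu$ if and only if, for each $\x\in S^k$,
$$\sum_\y p_t(\x,\y)\,\eta_\y\to\hat\mu(\x)\quad\text{in $\lambda$-probability.}$$
\end{thm}

Thus $\I_e$ consists of the measures $\E\bigotimes_M\Theta_M$, one for each equivariant choice of a law $\Theta_M$ on $\{0,1\}^M$ for every molecule $M$. By (\ref{levy}), such a choice is the same as a family of harmonic functions $h_w(x_1,\dots,x_j)\ge0$ of $j\le r$ distinct sites, indexed by words $w\in\{0,1\}^j$. They must be unchanged when $w$ and $\x$ are reordered together, and satisfy
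$$\sum_wh_w(x_1,\dots,x_j)=\PP\big(\{x_1,\dots,x_j\}\text{ is a molecule}\big).$$
In particular, the process is classical exactly when all molecules are single sites.

The proof rests on the following estimate.

\begin{thm}\label{lln}
Assume (I). Let $Z$ be a probability measure on $S^m$ whose one-dimensional marginals give mass at most $\eps$ to each site. Then for all $t\ge 0$ and all $h:S^m\to[-1,1]$,
$$\Var\Big(\sum_\x Z(\x)\,h(X_t\x)\Big)\le\delta_m(\eps):=6\,(4r)^m\,\eps\log(1+1/\eps).$$
\end{thm}

Theorem \ref{lln} is proved in Subsection \ref{sec:lln}, and part (a) of Theorem \ref{molecules} in Subsection \ref{sec:size}. We first deduce the remaining parts from them.

\begin{proof}[Proof of Theorem \ref{molecules} (b)--(d)]
Consider the following property of a measure $\mu$:
\begin{equation}\label{conc}
\Var_\mu\Big(\sum_\x Z(\x)\eta_\x\Big)\le\delta_m(\eps)\quad\text{for all $m,\eps,Z$ as in Theorem \ref{lln}.}
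\end{equation}
Theorem \ref{lln} with $h(\x)=\eta_\x$ shows that each $\delta_\eta S_t$ has this property. It passes to weak limits, so by Lemma \ref{basic}(c) every $\mu\in\I_e$ has it.

\textbf{Step 1: under (\ref{conc}), cumulants are sparse.}
Let $\kappa_\mu(B)$ be the joint cumulant of $\eta(x)$, $x\in B$. Fix $n\ge2$ and $\theta>0$, and let $\mathcal B$ be the family of $n$-element sets with $|\kappa_\mu(B)|>\theta$. We claim that each site belongs to a bounded number of members of $\mathcal B$.

Suppose not. The sunflower lemma \cite{ER} says that among more than $n!(N-1)^n$ distinct $n$-element sets there are $N$ whose pairwise intersections all coincide. Apply it to members of $\mathcal B$ through a common site. For every $N$ we obtain sets $K\cup P_1,\dots,K\cup P_N\in\mathcal B$, with $K,P_1,\dots,P_N$ nonempty and disjoint.

A joint cumulant vanishes when the variables split into two independent groups. By compactness of the set of laws on $\{0,1\}^n$, there is therefore a $\theta'=\theta'(n,\theta)>0$ such that, for each $j$,
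$$|\Cov_\mu(\eta_{K_j},\eta_{P'_j})|\ge\theta'\quad\text{for some }K_j\subset K,\ P_j'\subset P_j .$$
For $N'\ge N/(n2^{n+1})$ indices $j$, the set $K_j$, the size $m=|P_j'|$ and the sign of the covariance are the same. Order each of these $P'_j$, and let $Z$ be uniform on the resulting $N'$ tuples. Then
$$\theta'\le\Big|\Cov_\mu\Big(\eta_{K_j},\sum_\x Z(\x)\eta_\x\Big)\Big|\le\delta_m(1/N')^{1/2}.$$
This is false for large $N$, which proves the claim.

\textbf{Step 2: if $\mu\in\I$ satisfies (\ref{conc}), then $\Theta^\mu$ is a product over molecules.}
Join two sites if they are equal or lie in a common member of $\mathcal B$. By Step 1 this relation has bounded degree. Cumulants are polynomials in moments, so $\kappa_{\Theta^\mu}(B)=\lim_t\kappa_\mu(X_tB)$. If $|B|=n$ and $|\kappa_{\Theta^\mu}(B)|>\theta$, then $X_tB\in\mathcal B$ for all large $t$. Hence, almost surely on this event, $B$ lies within one molecule.

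Since $n$ and $\theta$ are arbitrary, $\kappa_{\Theta^\mu}(B)=0$ whenever $B$ meets two molecules. Each moment $\Theta^\mu(\eta_B)$ is the sum, over partitions of $B$, of the products of the cumulants of the parts. So the moments factor over molecules.

\textbf{Step 3: if $\Theta^\mu$ is a product over molecules, then $\mu$ is extremal.}
Fix $\x\in S^m$ and put $Z=p_t(\x,\cdot)$. Its marginals are at most some $\eps_t$, where $\eps_t\to0$ by Lemma \ref{basic}(b). As $\mu=\E\Theta^\mu$,
$$\Var_\mu(S_t\eta_\x)=\E\Var_{\Theta^\mu}\Big(\sum_\y Z(\y)\eta_\y\Big)+\Var\Big(\sum_\y Z(\y)\Theta^\mu(\eta_\y)\Big).$$
By (a), the molecules meeting a tuple $\y$ contain at most $mr$ sites. The tuples touching those sites have $Z$-mass at most $m^2r\eps_t$, and this bounds the first term. The second term is the limit, as $s\to\infty$, of $\Var(\sum_\y Z(\y)\hat\mu(X_s\y))$, so it is at most $\delta_m(\eps_t)$. Lemma \ref{basic}(c) now applies.

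Steps 2 and 3 prove (b). Together with Lemma \ref{basic}(a) they also prove (c).

\textbf{Step 4: convergence.}
Suppose $\lambda S_t\to\mu\in\I_e$, and sample $\eta$ from $\lambda$. Any limiting law of the random measure $\delta_\eta S_t$ is carried by $\I$, by Lemma \ref{basic}(a), and has barycenter $\mu$. It is therefore the point mass at $\mu$. This gives the convergence in probability in (d).

Conversely, assume that convergence. Any sequence of times tending to infinity has a subsequence along which it holds for $\lambda$-almost every $\eta$ and all $\x\in S^k$. For such $\eta$, each limit point of $\delta_\eta S_t$ along the subsequence is extremal and has the same $k$-site marginals as $\mu$. By (b), those marginals determine the limit measure of an extremal measure. So the limit point is $\mu$, and bounded convergence gives $\lambda S_t\to\mu$.
\end{proof}

\subsection{Truncated conditional entropies.}\label{sec:entropy}

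For $a\ge0$ and $b>0$ let
$$\phi(a,b)=(a+b)\log(1+a/b)-a,$$
and put $\phi(0,0)=0$. This function is jointly convex, since it equals $b\,\psi(a/b)$ with $\psi(u)=(1+u)\log(1+u)-u$ convex. It satisfies
\begin{equation}\label{phibounds}
\max\{0,\ a\log(a/b)-a\}\le\phi(a,b)\le a\log(1+a/b).
\end{equation}
Fix $\eps>0$ and a nonempty set $J\subset[m]=\{1,\dots,m\}$. For a probability measure $Z$ on $S^m$ define
$$Z^J(\x)=Z\{\y:y_i=x_i\text{ for all }i\notin J\},\qquad
\Psi_J(Z)=\sum_\x\phi\big(Z(\x),\,\eps Z^J(\x)\big).$$
Since $Z\le Z^J$, the term at $\x$ lies between $0$ and $Z(\x)\log(1+1/\eps)$. Hence
\begin{equation}\label{psibound}
0\le\Psi_J\le\log(1+1/\eps),
\end{equation}
and, by dominated convergence, $\Psi_J$ is continuous in the $\ell^1$ distance. Writing $Z\sigma(\x)=Z(\sigma\x)$, we also have $\Psi_J(Z\sigma)=\Psi_J(Z)$ for every permutation $\sigma$.

To differentiate, we pass to a \emph{finite system}. Keep finitely many clocks, and take $Z$ finitely supported. Replace $S$ by a finite set $F$ with $|F|\ge1/\eps$ that contains all sites involved. Finally, mix $Z$ with a small multiple of the uniform law on $F^m$, so that $Z>0$. The inequalities we derive will not depend on these choices. They carry over to the full system by $\ell^1$ continuity, because for fixed $t$ and $\x$ the value $X_t\x$ is a.s. unchanged once enough clocks are kept.

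In a finite system, $Z_t=Zp_t$ solves $\frac{d}{dt}Z_t=\sum_\sigma q(\sigma)(Z_t\sigma-Z_t)$. By the invariance of $\Psi_J$,
\begin{equation}\label{dissip}
\frac{d}{dt}\Psi_J(Z_t)=-\sum_\sigma q(\sigma)D_J(\sigma,Z_t),
\end{equation}
where
$$D_J(\sigma,Z)=\Psi_J(Z\sigma)-\Psi_J(Z)-\nabla\Psi_J(Z)\cdot(Z\sigma-Z).$$
Each term of $\Psi_J$ is a convex function of $Z$, so it contributes a nonnegative amount to $D_J$. If $\sigma$ fixes $x_i$ for all $i\notin J$, then $(Z\sigma)^J(\x)=Z^J(\x)$, and only the first argument of $\phi$ changes in the term at $\x$. As $\partial_a^2\phi=1/(a+b)$, Taylor's formula gives
\begin{equation}\label{bregman}
D_J(\sigma,Z)\ \ge\sum_{\x:\ \sigma x_i=x_i\ \forall i\notin J}\beta\big(Z(\x),Z(\sigma\x),\eps Z^J(\x)\big),
\end{equation}
with equality when $J=[m]$. Here
\begin{equation}\label{beta}
\beta(a,a',b)=\int_a^{a'}\frac{a'-u}{u+b}\,du\ \ge\ \frac{(a'-a)^2}{2(a+a'+b)},
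\end{equation}
and $\beta$ is nonincreasing in $b$.

\subsection{Proof of Theorem \ref{lln}.}\label{sec:lln}

We work in a finite system, and reveal the clocks backwards in time. Let $X_{s,t}$ be the map produced by the clocks in $(s,t]$. Put $h_s=h\circ X_{s,t}$ and
$$N_s=\sum_\x Z_s(\x)h_s(\x).$$
Then $N_0$ is the variable in the theorem, and $N_s$ is its conditional mean given the clocks in $(s,t]$. As $s$ decreases from $t$ to $0$, $N_s$ is a martingale of finite variation that starts at a constant. A ring of $\sigma$ at time $s$ makes it jump by $\sum_\x(Z_s\sigma-Z_s)(\x)h_s(\x)$. Hence
\begin{equation}\label{qv}
\Var N_0\le\int_0^t\sum_\sigma q(\sigma)\,\|Z_s\sigma-Z_s\|_1^2\,ds .
\end{equation}

By double stochasticity, the marginals of $Z_s$ are still at most $\eps$. Fix $\sigma$, and let $U_J$ be the set of tuples with $x_i\in\Range(\sigma)$ exactly for $i\in J$. On $U_\emptyset$ we have $Z_s\sigma=Z_s$. For $J\ne\emptyset$,
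$$\sum_{U_J}Z_s\sigma=\sum_{U_J}Z_s\le r\eps,\qquad\sum_{U_J}\eps Z_s^J\le r^{|J|}\eps .$$
So the Cauchy--Schwarz inequality, (\ref{beta}) and (\ref{bregman}) give
$$\Big(\sum_{U_J}|Z_s\sigma-Z_s|\Big)^2\le6\,r^m\eps\,D_J(\sigma,Z_s).$$
Summing over $J$, we get $\|Z_s\sigma-Z_s\|_1^2\le6(2r)^m\eps\sum_{J\neq\emptyset}D_J(\sigma,Z_s)$. Insert this in (\ref{qv}). By (\ref{dissip}) and (\ref{psibound}), the integral of $\sum_\sigma q(\sigma)D_J(\sigma,Z_s)$ is at most $\log(1+1/\eps)$ for each $J$. The theorem follows. $\square$

\subsection{Molecules are small. Example.}\label{sec:size}

We now prove Theorem \ref{molecules}(a). The idea is to count the coordinates left fixed by each move, as in the heat flow argument of Carlen, Lieb and Loss \cite{CLL}.

Take $m=r+1$ and $J_i=[m]\setminus\{i\}$. Let $\x$ have distinct coordinates, and let $Z_t=p_t(\x,\cdot)$. In the approximating finite system, $Z_t$ is constant on tuples with a repeated coordinate, so these contribute zero to the sums in (\ref{bregman}). Any other tuple has a coordinate fixed by $\sigma$. Since $Z^{J_i}\le1=Z^{[m]}$ and $\beta$ is nonincreasing in $b$, we obtain
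$$D_{[m]}(\sigma,Z_t)\le\sum_{i=1}^mD_{J_i}(\sigma,Z_t).$$
Integrate using (\ref{dissip}), and return to the full system. For every $J$ we have $\Psi_J(\delta_\x)=\phi(1,\eps)=:L$, so
\begin{equation}\label{shearer}
L-\Psi_{[m]}(Z_t)\le\sum_{i=1}^m\big(L-\Psi_{J_i}(Z_t)\big).
\end{equation}
By (\ref{phibounds}) and Lemma \ref{basic}(b), $\Psi_{[m]}(Z_t)\le\log(1+\|Z_t\|_\infty/\eps)\to0$.

Let $E$ be a relation of degree at most $d$, and let $T$ be the set of tuples whose coordinates are pairwise related. Then $\sum_TZ_t^{J_i}\le d^{\,m}$. Using (\ref{phibounds}) and $a\log(a/c)\ge-c$, we find
$$\Psi_{J_i}(Z_t)\ge Z_t(T)\log(1/\eps)-d^{\,m}-1 .$$
Let $V(\x)$ be the indicator that $X_t\x\in T$ for all large $t$, so that $\E V(\x)\le\liminf_tZ_t(T)$. In (\ref{shearer}), let $t\to\infty$, divide by $\log(1/\eps)$, and let $\eps\to0$. Since $L/\log(1/\eps)\to1$, this gives
$$\E V(\x)\le1-\frac1m$$
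for every $\x$ with distinct coordinates. But $V$ is equivariant and takes only the values $0$ and $1$, so $V=0$ by (\ref{levy}). Taking $E=E_j$ for all $j$ shows that no molecule contains $r+1$ sites. $\square$

\begin{example}
Let $S=\mathbb{Z}^3\times\{0,1\}$, and call $\{v\}\times\{0,1\}$ a rung. Give rate one to the transposition inside each rung, and to the double transposition $(v,i)\leftrightarrow(w,i)$, $i=0,1$, for each pair of neighbors $v,w$. Add a single transposition, of $(0,0)$ with $(e_1,0)$. These permutations generate all finitary permutations of $S$.

Nevertheless, by transience, a rung started far away has a positive probability of never visiting $0$ or $e_1$. Its two sites then lie in one molecule. Filling each molecule with a single fair bit gives an extremal stationary measure of constant density $\frac12$ that differs from $\nu_{1/2}$. So (I) alone does not make a process classical.
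\end{example}

\section{Permutations of unbounded range.}

We now drop (I). It is convenient to index the clocks by pairs $(R,\sigma)$, where $R$ is a finite set containing $\Range(\sigma)$ and $\sigma$ may be the identity. Write $q_R(\sigma)$ for the rates and $a_R=\sum_\sigma q_R(\sigma)$. We require $\sup_x\sum_{R\ni x}a_R<\infty$. With $\tau_{x,y}$ denoting a transposition, our hypothesis is the following \emph{swap condition}.
\begin{itemize}
\item[(SW)] There is a $c>0$ such that, for all $R$ and all distinct $x,y\in R$,
$$\sum_\sigma\min\{q_R(\sigma),\,q_R(\tau_{x,y}\sigma)\}\ge c\,a_R .$$
\end{itemize}
Uniform shuffles of blocks of arbitrary sizes satisfy (SW). So does every process obeying (II), once its generator is written suitably. Indeed, group the permutations by their range $R$.
\begin{itemize}
\item If $|R|\ge4$, at least a third of the permutations of range $R$ satisfy $\sigma x\ne y$ and $\sigma y\ne x$. For these, $\tau_{x,y}\sigma$ also has range $R$.
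\item If $|R|=2$, add the identity at the rate of the transposition.
\item If $|R|=3$, let $q_1$ be the smaller rate of the two three-cycles. Subtract $q_1$ from both, and add $q_1/2$ to each of the six permutations of $R$. The part removed and the part added both move a lone particle or a lone hole to each other site of $R$ at rate $q_1$. So $\Omega$ is unchanged, and so is the one-walker chain.
\end{itemize}

Two walkers \emph{meet} when a clock rings whose set $R$ contains both of them. Walkers at $x$ and $y$ meet at rate $a(x,y)=\sum_{R\ni x,y}a_R$.

\begin{Def*}
Write $x\sim y$ if $x=y$, or if the walkers started at $x$ and $y$ meet infinitely often. The classes of $\sim$ are called \textbf{clans}.
\end{Def*}

Let $\partial$ be the Poisson boundary of a single walker; see \cite{Ka}. It is a standard Borel space, and the path from $x$ determines a limit point $\xi(x)\in\partial$. The equivariant functions of one site are exactly the $f(\xi(x))$, with $f$ bounded and measurable. Objects on $\partial$ are understood up to null sets.

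Lemma \ref{swap} below shows that $\sim$ is an equivalence relation, that $\xi$ is constant on clans, and that each clan is either a single site or infinite. We distinguish three parts of the boundary.
\begin{itemize}
\item By equivariance, there is a set $\partial_0\subset\partial$ such that $\{x\}$ is a clan if and only if $\xi(x)\in\partial_0$.
\item An atom $b\in\partial$ is \emph{recurrent} if, with positive probability, two independent walkers both converge to $b$ and meet infinitely often. Independent walkers use separate copies of the clocks, and a ring in either copy counts as a meeting if its set contains both.
\item $\partial_1$ is what remains after removing $\partial_0$ and the recurrent atoms.
\end{itemize}

Let $\pi=(\pi_b)_{b\in\partial}$ be a measurable family of probability measures on $[0,1]$. Given the flow, let each clan with limit point $b$ independently choose a density $\rho$ from $\pi_b$. Then occupy its sites independently with probability $\rho$. This construction, in the spirit of Kingman's paintbox \cite{Ki}, defines an equivariant random measure $\Theta_\pi$. So $\mu^\pi:=\E\Theta_\pi$ is stationary.

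\begin{thm}\label{clans}
Assume (SW), for example (II). The map $\pi\mapsto\mu^\pi$ is a bijection onto $\I_e$ from the set of families for which $\pi_b$ is a point mass at every $b\notin\partial_1$. In particular, the process is classical if and only if $\partial_1$ is null.
\end{thm}

\subsection{Walkers that keep meeting can be exchanged.}

\begin{lem}\label{swap}
Assume (SW). Almost surely:

(a) If $V$ is equivariant, $\x$ has distinct coordinates and $x_i\sim x_j$, then exchanging $x_i$ and $x_j$ does not change $V(\x)$.

(b) The relation $\sim$ is transitive, and $\xi$ is constant on its classes.

(c) An equivariant partition has no finite class with more than one site.
\end{lem}

\begin{proof}
(a) Let $h=\E V$, and let $h'$ be $h$ with the arguments $i$ and $j$ exchanged. If $\y$ has distinct coordinates and $\tilde\sigma=\tau_{y_i,y_j}\sigma$, then $h(\tilde\sigma^{-1}\y)=h'(\sigma^{-1}\y)$. Hence
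$$\big(h(\y)-h'(\y)\big)^2\le2\big(h(\tilde\sigma^{-1}\y)-h(\y)\big)^2+2\big(h'(\sigma^{-1}\y)-h'(\y)\big)^2.$$
Multiply by $\min\{q_R(\sigma),q_R(\tilde\sigma)\}$, and sum over $\sigma$ and over $R\ni y_i,y_j$. This gives
\begin{equation}\label{swapineq}
c\,a(y_i,y_j)\big(h(\y)-h'(\y)\big)^2\le2\Gamma h(\y)+2\Gamma h'(\y).
\end{equation}
A counting process is unbounded exactly when its compensator is. So $x_i\sim x_j$ implies $\int_0^\infty a(X_tx_i,X_tx_j)\,dt=\infty$. By (\ref{swapineq}) and (\ref{energy}), the limit of $(h-h')(X_t\x)$ is then zero.

(b) Apply (a) to $V(x,y,z)=\mathbf 1\{y\sim z\}$, and to $V(x,y)=f(\xi(x))$ for countably many $f$ that separate points.

(c) For sets $B$ of a fixed size at least two, let $h(B)$ be the probability that $B$ is a class. Let $u(B)$ be the sum of $a_R$ over those $R$ that contain some $x\in B$ and some $y\notin B$. For such $R$, $x$, $y$ and any $\sigma$, the sets $\sigma^{-1}B$ and $\sigma^{-1}\tau_{x,y}B$ are distinct and intersect. They cannot both be classes, so $h\le\frac12$ at one of them. By (SW),
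$$h(B)\ge\tfrac34\quad\text{implies}\quad\Gamma h(B)\ge c\,u(B)/32 .$$
By irreducibility the set $X_tB$ changes infinitely often, so $\int_0^\infty u(X_tB)\,dt=\infty$. In view of (\ref{energy}), $h(X_tB)$ cannot tend to $1$. By (\ref{levy}), $B$ is not a class.
\end{proof}

\subsection{Comparison with independent walkers.}

Let $\x$ and $\x'$ be tuples with no site in common. Let $g(\x,\x')$ be the probability that a walker of the first group ever meets one of the second. Let $g^*(\x,\x')$ be the same probability when the groups use independent copies of the clocks, with $g^*=1$ for overlapping tuples.

We use the rate doubling comparison of \cite[Subsection 2.1.1]{K}. Suppress all rings that would be meetings between the groups. The two evolutions then have the same law. Let $H$ be the time integral of $\sum a_R$, summed over the sets $R$ that touch both groups in this suppressed evolution. Then
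$$g=1-\E e^{-H},\qquad g^*=1-\E e^{-2H},\qquad\text{so}\quad g\le g^*\le2g .$$
Also, the two original evolutions can be coupled to agree forever with probability at least $1-g^*$. Thus, if $F$ and $F'$ are $[0,1]$-valued functions of the paths of the first and second group in the common flow,
\begin{equation}\label{decouple}
|\Cov(F,F')|\le g^*(\x,\x').
\end{equation}
By L\'evy's zero-one law, $g(X_t\x,X_t\x')$ tends a.s. to the indicator that the groups meet infinitely often. The same holds for $g^*$ along the independent evolution.

\begin{lem}\label{atoms}
Assume (SW). Almost surely:

(a) Two independent walkers that meet infinitely often converge to the same recurrent atom.

(b) If $\xi(x)=\xi(y)$ is a recurrent atom, then $x\sim y$.
\end{lem}

\begin{proof}
(a) Let $\alpha$ be bounded and harmonic on $S$. With $h(y,y')=\alpha(y)$, inequality (\ref{swapineq}) reads
$$c\,a(y,y')\big(\alpha(y)-\alpha(y')\big)^2\le2\Gamma\alpha(y)+2\Gamma\alpha(y').$$
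As in Lemma \ref{swap}, $\alpha$ has the same limit along two walkers that meet infinitely often. So their boundary points agree. Independent random variables can agree only at an atom, and there are countably many atoms. By definition, the atom is then a.s. recurrent.

(b) Let $b$ be a recurrent atom, and put $h_b(y)=\PP(\xi(y)=b)$. Let $\chi(y,y')$ be the probability that independent walkers from $y$ and $y'$ both converge to $b$ and meet infinitely often. Then $\chi=(p_t\otimes p_t)\chi$ for all $t$. Hence
$$(p_s\otimes I)\chi-\chi=\big((p_{t+s}-p_t)\otimes p_t\big)\chi ,$$
and the right side tends to zero by Lemma \ref{basic}(a). So $\chi$ is harmonic in each variable separately.

By (\ref{levy}), any nonnegative harmonic function below $h_b$ is a multiple of $h_b$. Since $\chi\le h_b\otimes h_b$, we get $\chi=\theta\,h_b\otimes h_b$, and $\theta>0$ by recurrence. Now $2g\ge g^*\ge\chi$. If $x\ne y$ and $\xi(x)=\xi(y)=b$, it follows that $\liminf_tg(X_tx,X_ty)\ge\theta/2$. Therefore $x\sim y$.
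\end{proof}

\subsection{Proof of Theorem \ref{clans}. Example.}

\textbf{Every extremal measure has the stated form.}
Let $\mu\in\I_e$. By (\ref{decouple}), the bound $|\Cov(\eta_\x,\eta_{\x'})|\le2g(\x,\x')$ holds under each $\delta_\eta S_t$. By Lemma \ref{basic}(c) it holds under $\mu$. Evaluate it at $X_t\x$ and $X_t\x'$, and let $t\to\infty$. Whenever $\x$ lies in a clan and $\x'$ lies outside that clan, we get
$$\Theta^\mu(\eta_\x\eta_{\x'})=\Theta^\mu(\eta_\x)\,\Theta^\mu(\eta_{\x'}).$$
So $\Theta^\mu$ is a product over clans.

Apply Lemma \ref{swap}(a) to $V(x_1,\dots,x_{k+1})=\Theta^\mu(\eta(x_1)\cdots\eta(x_k))$. It shows that, for subsets $B$ of one clan, $\Theta^\mu(\eta_B)$ depends only on $|B|$. On an infinite clan, de Finetti's theorem now gives a unique mixing measure on $[0,1]$. On a single-site clan we take the point mass at its density. The measure attached in this way to the clan of $x$ is equivariant, so it has the form $\pi_{\xi(x)}$. Thus $\mu=\mu^\pi$, and $\pi_b$ is a point mass on $\partial_0$.

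Let $b$ be a recurrent atom, and let $\pi(\rho)$ be $\pi$ with $\pi_b$ replaced by $\delta_\rho$. By Lemma \ref{atoms}(b), at most one clan converges to $b$. Hence $\mu=\int\mu^{\pi(\rho)}\,\pi_b(d\rho)$. The stationary measures $\mu^{\pi(\rho)}$ have different one-site marginals for different $\rho$. So extremality forces $\pi_b$ to be a point mass.

\textbf{Every measure of the stated form is extremal.}
Let $\mu=\mu^\pi$, with $\pi_b=\delta_{\rho_b}$ at each recurrent atom. Take disjoint tuples $\y$ and $\y'$. The moment $\Theta_\pi(\eta_\y\eta_{\y'})$ factors unless the two groups meet. By (\ref{levy}), $\Theta_\pi(\eta_\y)$ is a function of the paths from $\y$ alone. So (\ref{decouple}) gives
\begin{equation}\label{covbound}
|\Cov_\mu(\eta_\y,\eta_{\y'})|\le g(\y,\y')+g^*(\y,\y')\le2g^*(\y,\y').
\end{equation}
Let $\x$ have distinct coordinates, and let $\Y_t,\Y_t'$ be independent copies of $X_t\x$. Then
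$$\Var_\mu(S_t\eta_\x)=\E\Cov_\mu(\eta_{\Y_t},\eta_{\Y_t'}).$$
By Lemma \ref{basic}(b), the two tuples are disjoint with probability tending to one.

Delete from $\Y_t$ and $\Y'_t$ the walkers that converge to recurrent atoms, and call the remaining tuples $\W_t$ and $\W'_t$. If a deleted walker $Y_t$ converges to $b$, then $h_b(Y_t)\to1$. So in a fresh flow the site $Y_t$ has limit point $b$ with probability tending to one. On that event, $\eta(Y_t)$ is independent of all other coordinates under $\Theta_\pi$, and has mean $\rho_b$. Consequently, at times when $\Y_t$ and $\Y'_t$ are disjoint,
$$|\Cov_\mu(\eta_{\Y_t},\eta_{\Y_t'})|\le|\Cov_\mu(\eta_{\W_t},\eta_{\W_t'})|+o(1)\quad\text{a.s.}$$
By Lemma \ref{atoms}(a), the groups $\W$ and $\W'$ meet only finitely often. Applying L\'evy's law to each of the finitely many possible choices of subtuples, we get $g^*(\W_t,\W'_t)\to0$. Now (\ref{covbound}) gives $\Var_\mu(S_t\eta_\x)\to0$, and $\mu$ is extremal by Lemma \ref{basic}(c).

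\textbf{The map is injective.}
The measure $\mu^\pi$ determines its limit measure $\Theta_\pi$. This determines $\pi_b$ where clans are infinite, and the mean of the point mass $\pi_b$ on $\partial_0$.

Finally, if all $\pi_b$ are point masses, then $\Theta_\pi$ is a product measure and $\mu^\pi$ is one of the $\mu_\alpha$. Every $\mu_\alpha$ arises in this way. This proves the last assertion. $\square$

\begin{example}
For each level $n\ge1$ take $2^n$ disjoint cells, each with $2^{n^2}$ sites. For each cell of level $n$ and each cell of level $n+1$, shuffle their union uniformly at rate $2^{-n-1}$. The rates are symmetric and (SW) holds. A site is involved in shuffles with the level above at total rate $1$, and with the level below, if there is one, at total rate $\frac12$.

The level of a walker is a birth and death chain, with upward rate at least $\frac89$ and downward rate at most $4^{-n}$. It tends to infinity and spends a bounded mean time at each level. After each change of level, the walker is uniform on its new level. So bounded harmonic functions are constant, and $\partial$ is a single atom.

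Consider two independent walkers after both have changed level. Given the two level paths, the mean of $a(Y_t,Y'_t)$ is at most $2^{1-n}$, where $n$ is the level of $Y_t$. So they meet finitely often, and the atom is not recurrent.

Now start two walkers of the common flow in one cell. At each shuffle involving their cell, of level $n$, they both land in the larger of the two cells with probability at least $1-4^{1-n}$. As long as this happens, they undergo on average at most $\frac32$ shuffles per level. Started at level $2$, they therefore stay together forever with probability at least $\frac12$. So the atom is not in $\partial_0$ either.

Hence $\partial=\partial_1$, and $\I_e$ is in bijection with the set of \emph{all} probability measures on $[0,1]$. Only the point masses give exchangeable measures, although a single particle has no nonconstant bounded harmonic function.
\end{example}

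\section{When the classical answer holds.}

\begin{thm}\label{classical}
(a) If (I) and (SW) hold, in particular if (I) and (II) hold, the process is classical. Moreover, $\lambda S_t\to\mu_\alpha$ if and only if $\sum_yp_t(x,y)\eta(y)\to\alpha(x)$ in $\lambda$-probability for every $x$.

(b) Suppose the rates of the clocks are invariant under a group acting transitively on $S$. The process is classical if (SW) holds. It is also classical if (I) holds and no partition of $S$ into finite sets of size at least two is preserved by all $\sigma\in\Sigma$.

(c) Assume (I) or (SW). If every bounded harmonic function on two-element sets is constant, then $\I_e=\{\nu_\rho:0\le\rho\le1\}$.
\end{thm}

For shift invariant rates on $\mathbb{Z}^d$, bounded harmonic functions of one walker are constant, by the Choquet--Deny theorem. So (b) contains both parts of Kovchegov's theorem, and shows that neither (I) nor symmetry is needed for them.

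\begin{proof}
(a) Molecules are finite, so by Lemma \ref{swap}(c) they are single sites. Apply Theorem \ref{molecules} with $k=1$.

For (b) and (c), let ``class'' mean molecule under (I) and clan under (SW). If all classes are single sites, the process is classical by Theorem \ref{molecules} or Theorem \ref{clans}. If there is a single clan, Lemma \ref{swap}(a) makes every limit measure exchangeable and every bounded harmonic function on $S$ constant. De Finetti's theorem then gives $\I_e=\{\nu_\rho\}$, and again the process is classical. It is therefore enough to show that one of these two cases occurs.

Let $e(x,y)$ be the probability that $x$ and $y$ lie in the same class. This function is harmonic, and
\begin{equation}\label{triangle}
e(x,z)\ge e(x,y)+e(y,z)-1 .
\end{equation}

(c) Here $e$ is constant off the diagonal. By (\ref{levy}) the constant is $0$ or $1$, and for molecules it cannot be $1$. So the process is classical. If $\alpha$ is bounded and harmonic on $S$, then $\alpha(x)+\alpha(y)$ is constant on two-element sets, so $\alpha$ is constant.

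(b) By (\ref{triangle}), the relation $\{e=1\}$ is an equivalence relation. By the maximum principle, every $\sigma\in\Sigma$ preserves it. Under (I) its equivalence classes are finite, and by irreducibility they all have the same size. By hypothesis they are then single sites. Under (SW), the group generated by $\Sigma$ contains $\tau_{x,y}$ whenever $a(x,y)>0$. By irreducibility it contains all transpositions. So either $e\equiv1$ and there is a single clan, or again $e<1$ off the diagonal.

It remains to treat the case $e<1$ off the diagonal. Fix $\sigma\in\Sigma$ and $x_0\in\Range(\sigma)$. Choose $\theta>0$ such that $e(x_0,z)\le1-3\theta$ for all other $z\in\Range(\sigma)$. Suppose $y\ne x_0$ and $e(x_0,y)>1-\theta$. Then $\sigma$ fixes $y$, and (\ref{triangle}) gives $e(\sigma^{-1}x_0,y)<1-2\theta$. Hence
$$\Gamma e(x_0,y)\ge q(\sigma)\theta^2.$$
By invariance, the same lower bound holds at every pair of distinct sites where $e>1-\theta$. By (\ref{energy}), $e(X_tx,X_ty)$ cannot tend to $1$ for $x\neq y$. So all classes are single sites.
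\end{proof}

\begin{example}
Part (c) fails if both hypotheses are dropped. Let $S$ be the increasing union of the spaces $V_n=\mathbb{F}_2^{\,n^2}$, $n\ge1$. At rate $2^{-n}$, apply a uniformly chosen invertible affine map of $V_n$, extended by the identity. The affine group over $\mathbb{F}_2$ is transitive on triples of distinct points. So any two such triples in $V_n$ have the same law after the first ring of index at least $n$. Hence bounded harmonic functions of one, two or three particles are constant.

Now start four walkers on a uniformly chosen affine plane of $V_N$, in random order. The first ring of index greater than $N$ comes after mean time $2^N$. Until then, each walker is uniform on $V_N$, given the times and indices of the rings. So a ring of index less than $N$ touches one of them during this time with probability at most
$$2^N\cdot4\,|V_{N-1}|/|V_N|=8\cdot2^{-N}.$$
Otherwise they still form a plane, which the next larger ring turns into a uniform plane of a larger space. These bounds are summable. Hence some plane remains a plane forever with positive probability.

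Let $\lambda$ be the law of a uniformly random affine function $\eta:S\to\mathbb{F}_2$. Under $\lambda S_t$, the mean of $(-1)^{\eta(x_1)+\dots+\eta(x_4)}$ equals $\PP(X_tx_1+\dots+X_tx_4=0)$. So under any limit point $\mu\in\I$ these means are nonnegative, and one of them, with distinct $x_i$, is positive. Their sum over $x_4$ is at most one. Thus $\mu$ is not exchangeable.
\end{example}

\begin{thebibliography}{99}

\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett, \textit{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. \textbf{22} (2009), 521--567.

\bibitem{CLL} E. Carlen, E. H. Lieb and M. Loss, \textit{An inequality of Hadamard type for permanents}, Methods Appl. Anal. \textbf{13} (2006), 1--17.

\bibitem{CP} S. B. Connor and R. Pymar, \textit{Mixing times for exclusion processes on hypergraphs}, Electron. J. Probab. \textbf{24} (2019); arXiv:1606.02703.

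\bibitem{ER} P. Erd\H{o}s and R. Rado, \textit{Intersection theorems for systems of sets}, J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{F} H. Furstenberg, \textit{Noncommuting random products}, Trans. Amer. Math. Soc. \textbf{108} (1963), 377--428.

\bibitem{J} K. Juschenko, \textit{Liouville property of strongly transitive actions}, arXiv:1806.02753.

\bibitem{Ka} V. A. Kaimanovich, \textit{Measure-theoretic boundaries of Markov chains, 0--2 laws and entropy}, in: Harmonic Analysis and Discrete Potential Theory, Plenum, 1992, 145--180.

\bibitem{Ki} J. F. C. Kingman, \textit{The representation of partition structures}, J. London Math. Soc. (2) \textbf{18} (1978), 374--380.

\bibitem{K} Y. Kovchegov, \textit{Exclusion processes with multiple interactions}, Stochastic Process. Appl. \textbf{115} (2005); arXiv:math/0407005.

\bibitem{L73} T. M. Liggett, \textit{A characterization of the invariant measures for an infinite particle system with interactions}, Trans. Amer. Math. Soc. \textbf{179} (1973), 433--453.

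\bibitem{L74} T. M. Liggett, \textit{A characterization of the invariant measures for an infinite particle system with interactions. II}, Trans. Amer. Math. Soc. \textbf{198} (1974), 201--213.

\bibitem{L85} T. M. Liggett, \textit{Interacting Particle Systems}, Springer, 1985.

\bibitem{L99} T. M. Liggett, \textit{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}, Springer, 1999.

\bibitem{Sp} F. Spitzer, \textit{Recurrent random walk of an infinite particle system}, Trans. Amer. Math. Soc. \textbf{198} (1974), 191--199.

\end{thebibliography}

\end{document}
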